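\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{tikz}
\usetikzlibrary{arrows}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\udag}{u^\dagger}
\newcommand{\ua}{u_\alpha}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of the Equivalence of Variational Source Conditions and Convergence Rates in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
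\maketitle

\begin{abstract}
Andreev, Elbau, de Hoop, Qiu, and Scherzer \cite{AEHQS} showed that H\"older convergence rates of Tikhonov regularization, for exact and for noisy data, are equivalent to variational source conditions and to the decay of the spectral tail of the solution. Their proof builds on two converse theorems of Neubauer \cite{Neu}. We give a short proof of the full equivalence directly from the spectral theorem. The hardest implication, from the rate for noisy data to the decay of the tail, is reduced to one observation: if the noise erases the low spectral part of the data, then no choice of the regularization parameter recovers the low spectral part of the solution. The implications that start from the tail all follow from one resolvent estimate.
\end{abstract}

\section{Introduction}

Let $L:U\to V$ be a bounded linear map of real Hilbert spaces, let $y$ belong to its range $\mathcal R(L)$, and let $\udag$ be the solution of smallest norm of
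\begin{equation}\label{eq:op}
Lu=y.
\end{equation}
This setting is fixed throughout; $L$ need not be compact or injective. From perturbed data $\tilde y\in V$ and a parameter $\alpha>0$, Tikhonov regularization computes
\begin{equation}\label{eq:tik}
\ua(\tilde y)=\argmin_{u\in U}\left(\norm{Lu-\tilde y}^2+\alpha\norm u^2\right)=(T+\alpha)^{-1}L^*\tilde y,\qquad T:=L^*L.
\end{equation}

The solutions $\udag$ which this method approximates at a given H\"older rate can be described in two ways:
\begin{itemize}
\item by the decay of their spectral tail, following Neubauer \cite{Neu}, and
\item by variational inequalities, which originate in \cite{HKPS,HeiHof}.
\end{itemize}
The main theorem of Andreev, Elbau, de Hoop, Qiu, and Scherzer \cite[Theorem~12]{AEHQS} combines these descriptions into an equivalence of six conditions. We restate and prove it as Theorem~\ref{th:main}.

Its most delicate part is the converse result for noisy data, because the definition of the rate lets $\alpha$ be chosen optimally \emph{after} the noise. Both \cite{AEHQS} and Andreev's later treatment by interpolation spaces \cite{And} take this part from \cite[Theorem~2.6]{Neu}. Two other proofs, which also cover more general methods, proceed as follows.
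\begin{itemize}
\item Albani, Elbau, de Hoop, and Scherzer \cite[Section~3]{AEHS} balance the approximation error and the data error through an implicit equation for $\alpha$, and place the noise in a spectral window of $LL^*$ around its solution. This bounds the noise-free error for $\alpha$ in the spectrum, and a further argument bridges the spectral gaps. Their framework is extended in \cite{BDES}.
\item Hohage and Weidling \cite[Section~4]{HohWei} first treat the case where $\alpha$ is chosen before the noise. They then show that the supremum over the noise and the infimum over $\alpha$ may be interchanged up to a constant.
\end{itemize}
Both proofs, like Plato's for Lavrentiev regularization \cite{Pla}, look for noise that is strongly amplified, and must control the sign of its interaction with the approximation error for all $\alpha$ at once.

We use noise that erases information instead. If $z$ is the part of $\udag$ belonging to the spectrum of $T$ in $[0,\lambda]$, then every reconstruction from the data $y-Lz$ is orthogonal to $z$. Thus noise of size at most $\sqrt\lambda\norm z$ causes an error of at least $\norm z$, whatever $\alpha$ is, and the assumed rate turns this into the required bound on $\norm z$. There is no balancing equation, mixed term, spectral gap, or interchange of supremum and infimum to deal with. Hiding a signal in the noise is the idea behind the classical lower bounds over a whole source set, see \cite[Section~3.2]{EHN}. We are not aware of an earlier use of it to prove Neubauer's converse, which concerns one fixed solution.

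This argument is given in Section~\ref{sec:converse}. The direct implications in Sections~\ref{sec:source} and~\ref{sec:rates} are condensed forms of known arguments, whose sources we indicate as we go. They are proved in full, so that no result of the papers above is needed.

\section{Source Conditions from the Spectral Tail}\label{sec:source}

We write $E_\lambda$ for the spectral projection of $T$ associated with $[0,\lambda]$. By the spectral theorem, for every real Borel function $f$ bounded on $[0,\norm T]$, the operator $f(T)$ commutes with $E_\lambda$ and satisfies
\begin{equation}\label{eq:spectral}
\norm{f(T)u}^2=\int_{[0,\norm T]}f(\lambda)^2\dd\norm{E_\lambda u}^2,\qquad u\in U.
\end{equation}
We also recall that $\norm{T^{1/2}u}=\norm{Lu}$, and that $\udag$, having minimal norm, is orthogonal to the nullspace $\mathcal N(L)=\mathcal R(E_0)$.

\begin{definition}[see \cite{AEHQS}]\label{de:source}
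Let $\nu>0$.
\begin{itemize}
\item The solution $\udag$ has a \emph{spectral tail of order $\nu$} if, for some $C>0$,
\begin{equation}\label{eq:tail}
\norm{E_\lambda\udag}\le C\lambda^{\nu/2}\quad\text{for all}\quad\lambda\ge0.
\end{equation}
\item For $\rho\ge\nu$, consider the condition that, for some $\beta\ge0$,
\begin{equation}\label{eq:vi}
2\inner{\udag,u}\le\beta\norm{T^{\rho/2}u}^{\nu/\rho}\norm u^{1-\nu/\rho}\quad\text{for all}\quad u\in U.
\end{equation}
For $\rho=1$ the right-hand side is $\beta\norm{Lu}^\nu\norm u^{1-\nu}$, and \eqref{eq:vi} is the \emph{homogeneous variational inequality} with parameter $\nu$. For $\rho=2$ it is $\beta\norm{L^*Lu}^{\nu/2}\norm u^{1-\nu/2}$, and \eqref{eq:vi} is the \emph{symmetrized variational inequality} with parameter $\nu$.
\item The \emph{inhomogeneous variational inequality} with parameter $\mu\in(0,1]$ holds if, for some $\beta\ge0$ and $\gamma\in[0,1)$,
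\begin{equation}\label{eq:ivi}
2\inner{\udag,u}\le\beta\norm{Lu}^\mu+\gamma\norm u^2\quad\text{for all}\quad u\in U.
\end{equation}
\end{itemize}
\end{definition}

As a hypothesis, the tail condition will be used only through the following estimate.

\begin{lemma}\label{le:resolvent}
Assume \eqref{eq:tail}, let $\rho>\nu$, and put $C_\rho=C\sqrt{\rho/(\rho-\nu)}$. Then
\[
\norm{(T+\alpha)^{-\rho/2}\udag}\le C_\rho\,\alpha^{(\nu-\rho)/2}\quad\text{for all}\quad\alpha>0.
\]
\end{lemma}

\begin{proof}
We insert $(\lambda+\alpha)^{-\rho}=\rho\int_\lambda^\infty(t+\alpha)^{-\rho-1}\dd t$ into \eqref{eq:spectral} and apply Tonelli's theorem. Since $\norm{E_t\udag}^2\le C^2(t+\alpha)^\nu$, this gives
\begin{align*}
\norm{(T+\alpha)^{-\rho/2}\udag}^2
&=\rho\int_0^\infty\frac{\norm{E_t\udag}^2}{(t+\alpha)^{\rho+1}}\dd t\\
&\le C^2\rho\int_0^\infty(t+\alpha)^{\nu-\rho-1}\dd t
=C_\rho^2\,\alpha^{\nu-\rho}.\qedhere
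\end{align*}
\end{proof}

\begin{proposition}\label{pr:source}
Let $\nu>0$.
\begin{enumerate}
\item\label{en:tail_vi} A spectral tail of order $\nu$ implies \eqref{eq:vi} for each $\rho>\nu$.
\item\label{en:hvi_ivi} If $\nu<1$, then \eqref{eq:vi} with $\rho=1$ implies \eqref{eq:ivi} with $\mu=\frac{2\nu}{1+\nu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $T^{\rho/2}u=0$, then $u\in\mathcal N(L)$ and both sides of \eqref{eq:vi} vanish. Otherwise, define $\alpha>0$ by $\norm{T^{\rho/2}u}=\alpha^{\rho/2}\norm u$. From $(\lambda+\alpha)^\rho\le2^\rho(\lambda^\rho+\alpha^\rho)$ and \eqref{eq:spectral} we get $\norm{(T+\alpha)^{\rho/2}u}^2\le2^{\rho+1}\alpha^\rho\norm u^2$. The Cauchy--Schwarz inequality and Lemma~\ref{le:resolvent} then yield
\[
\inner{\udag,u}\le\norm{(T+\alpha)^{-\rho/2}\udag}\,\norm{(T+\alpha)^{\rho/2}u}\le2^{(\rho+1)/2}C_\rho\,\alpha^{\nu/2}\norm u.
\]
This is \eqref{eq:vi}, because $\alpha^{\nu/2}\norm u=\norm{T^{\rho/2}u}^{\nu/\rho}\norm u^{1-\nu/\rho}$.

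(ii) By Young's inequality with the exponents $\frac2{1+\nu}$ and $\frac2{1-\nu}$,
\[
\beta\norm{Lu}^\nu\norm u^{1-\nu}\le\tfrac{1+\nu}2\,\beta^{2/(1+\nu)}\norm{Lu}^\mu+\tfrac{1-\nu}2\norm u^2.\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{le:resolvent} is a variant of the tail integral estimates in \cite[Appendix]{AEHQS} and \cite[Section~2]{And}; the shift by $\alpha$ saves splitting the integral. Part~\ref{en:tail_vi} is the interpolation argument of \cite[Section~2]{And}, with the resolvent in place of the $K$-functional. Part~\ref{en:hvi_ivi} is proved as in \cite[Lemma~2]{AEHQS}.
\end{remark}

\section{Rates Results from the Spectral Tail}\label{sec:rates}

The same lemma gives the convergence rates, by the standard splitting into approximation error and data error, see \cite{EHN}.

\begin{definition}[see \cite{AEHQS}]\label{de:rates}
The problem \eqref{eq:op} has
\begin{itemize}
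\item a \emph{noise-free convergence rate of order $\frac\nu2$} if, for some $K>0$,
\begin{equation}\label{eq:nf}
\norm{\ua(y)-\udag}\le K\alpha^{\nu/2}\quad\text{for all}\quad\alpha>0;
\end{equation}
\item a \emph{convergence rate of order $\frac\nu{1+\nu}$} if, for some $M>0$,
\begin{equation}\label{eq:noisy}
\sup_{\norm{\tilde y-y}\le\delta}\ \inf_{\alpha>0}\norm{\ua(\tilde y)-\udag}\le M\delta^{\nu/(1+\nu)}\quad\text{for all}\quad\delta>0.
\end{equation}
\end{itemize}
\end{definition}

\begin{proposition}\label{pr:rates}
For $\nu\in(0,2)$, the tail condition \eqref{eq:tail} implies \eqref{eq:nf}, and \eqref{eq:nf} implies \eqref{eq:noisy}.
\end{proposition}

\begin{proof}
By \eqref{eq:tik}, we have $\udag-\ua(y)=\alpha(T+\alpha)^{-1}\udag$. So the first claim is Lemma~\ref{le:resolvent} with $\rho=2$.

For the second, let $\norm{\tilde y-y}\le\delta$. The difference $w=\ua(\tilde y)-\ua(y)$ solves $(T+\alpha)w=L^*(\tilde y-y)$, whence
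\[
\norm{Lw}^2+\alpha\norm w^2=\inner{\tilde y-y,Lw}\le\tfrac14\delta^2+\norm{Lw}^2.
\]
Therefore $\norm{\ua(\tilde y)-\udag}\le K\alpha^{\nu/2}+\delta/(2\sqrt\alpha)$, and the choice $\alpha=\delta^{2/(1+\nu)}$ gives \eqref{eq:noisy} with $M=K+\frac12$.
\end{proof}

\section{Converse Results by Truncation of the Data}\label{sec:converse}

All the converse implications come from the single vector $E_\lambda\udag$. We remove its image from the data, and we insert it into the variational inequalities. The latter use already occurs in \cite[Proposition~11]{AEHQS} for \eqref{eq:vi} and in \cite[Theorem~3.1]{HohWei} for inequalities of the type \eqref{eq:ivi}.

\begin{proposition}\label{pr:converse}
Let $\nu>0$. Each of the following conditions implies that $\udag$ has a spectral tail of order $\nu$:
\begin{enumerate}
\item\label{en:conv_noisy} the convergence rate \eqref{eq:noisy},
\item\label{en:conv_ivi} the inequality \eqref{eq:ivi} with $\mu=\frac{2\nu}{1+\nu}$, where $\nu\le1$,
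\item\label{en:conv_vi} the inequality \eqref{eq:vi} for some $\rho\ge\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\lambda\ge0$ and set
\[
z=E_\lambda\udag,\qquad\delta=\sqrt\lambda\,\norm z.
\]
We may assume that $z\ne0$. Then $\lambda>0$, since $E_0\udag=0$, and so $\delta>0$. We have $\inner{\udag,z}=\norm z^2$, and \eqref{eq:spectral} gives $\norm{T^{\rho/2}z}\le\lambda^{\rho/2}\norm z$ for all $\rho>0$. In particular, $\norm{Lz}\le\delta$.

(i) The data $\tilde y=L(\udag-z)$ satisfy $\norm{\tilde y-y}=\norm{Lz}\le\delta$. For every $\alpha>0$,
\[
E_\lambda\ua(\tilde y)=(T+\alpha)^{-1}T\,E_\lambda(\udag-z)=0,
\]
and hence
\begin{equation}\label{eq:lost}
\norm{\udag-\ua(\tilde y)}\ge\norm{E_\lambda(\udag-\ua(\tilde y))}=\norm z.
\end{equation}
Taking the infimum over $\alpha$ and using \eqref{eq:noisy}, we find
\begin{equation}\label{eq:key}
\norm z\le M\delta^{\nu/(1+\nu)}=M\bigl(\sqrt\lambda\,\norm z\bigr)^{\nu/(1+\nu)}.
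\end{equation}
Raising this to the power $1+\nu$ and dividing by $\norm z^\nu$ gives $\norm z\le M^{1+\nu}\lambda^{\nu/2}$.

(ii) With $u=z$ in \eqref{eq:ivi}, we get $\norm z^2\le(2-\gamma)\norm z^2\le\beta\delta^{2\nu/(1+\nu)}$. This is \eqref{eq:key} with $M=\sqrt\beta$, and we conclude as before.

(iii) With $u=z$ in \eqref{eq:vi}, we get $2\norm z^2\le\beta\lambda^{\nu/2}\norm z$, that is, $\norm z\le\frac\beta2\lambda^{\nu/2}$.
\end{proof}

The three propositions together give the theorem of \cite{AEHQS}.

\begin{theorem}\label{th:main}
Let $U$, $V$ be real Hilbert spaces, $L:U\to V$ bounded and linear, $y\in\mathcal R(L)$, and $\nu\in(0,2)$. The following properties of the problem \eqref{eq:op} are equivalent:
\begin{enumerate}
\item\label{m:svi} the symmetrized variational inequality with parameter $\nu$,
\item\label{m:nf} a noise-free convergence rate of order $\frac\nu2$,
\item\label{m:noisy} a convergence rate of order $\frac\nu{1+\nu}$,
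\item\label{m:tail} a spectral tail of $\udag$ of order $\nu$.
\end{enumerate}
For $\nu\in(0,1)$, the list extends by
\begin{enumerate}[start=5]
\item\label{m:hvi} the homogeneous variational inequality with parameter $\nu$,
\item\label{m:ivi} the inhomogeneous variational inequality with parameter $\mu=\frac{2\nu}{1+\nu}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pr:rates} gives \ref{m:tail}$\Rightarrow$\ref{m:nf}$\Rightarrow$\ref{m:noisy}. Proposition~\ref{pr:source} gives \ref{m:tail}$\Rightarrow$\ref{m:svi} with $\rho=2$ and, if $\nu<1$, also \ref{m:tail}$\Rightarrow$\ref{m:hvi}$\Rightarrow$\ref{m:ivi} with $\rho=1$. By Proposition~\ref{pr:converse}, the last condition in each of these three chains implies \ref{m:tail}, see Figure~\ref{fg:proof}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\scriptsize,
cond/.style={draw,rounded corners=1mm,align=center,minimum width=2.9cm,minimum height=0.9cm},
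imp/.style={double,shorten >=3pt,shorten <=3pt}]
\node[cond] (tail) at (4.3,0) {(iv) Spectral tail};
\node[cond] (svi) at (4.3,2) {(i) Symmetrized\\variational inequality};
\node[cond] (nf) at (0,2) {(ii) Rate for\\exact data};
\node[cond] (cr) at (0,0) {(iii) Rate for\\noisy data};
\node[cond] (hvi) at (8.6,2) {(v) Homogeneous\\variational inequality};
\node[cond] (ivi) at (8.6,0) {(vi) Inhomogeneous\\variational inequality};
\draw[imp,-implies] (tail) -- (nf);
\draw[imp,-implies] (nf) -- (cr);
\draw[imp,-implies] (cr) -- (tail);
\draw[imp,implies-implies] (tail) -- (svi);
\draw[imp,-implies] (tail) -- (hvi);
\draw[imp,-implies] (hvi) -- (ivi);
\draw[imp,-implies] (ivi) -- (tail);
\end{tikzpicture}
\caption{The proof of Theorem~\ref{th:main}. The arrows leaving (iv) use Lemma~\ref{le:resolvent}, and those entering (iv) use the vector $E_\lambda\udag$. The cycle on the right requires $\nu<1$.}
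\label{fg:proof}
\end{figure}

We close with two observations on the truncation argument, which are not needed for the theorem. First, the bound $\norm{E_\lambda\udag}\le M^{1+\nu}\lambda^{\nu/2}$ that it derives from \eqref{eq:noisy} cannot be improved by a constant factor.

\begin{example}
Take $U=V=\mathbb R$, $L=1$, and $y=\udag=1$, so that $\ua(\tilde y)=\tilde y/(1+\alpha)$. Letting $\alpha\to0$ and $\alpha\to\infty$ shows that the left-hand side of \eqref{eq:noisy} is at most $\min\{\delta,1\}\le\delta^{\nu/(1+\nu)}$. Thus \eqref{eq:noisy} holds with $M=1$, and the bound is attained at $\lambda=1$.
\end{example}

Second, the argument depends neither on the Tikhonov filter nor on the H\"older form of the rate.

\begin{remark}
Let $\varphi:(0,\infty)\to(0,\infty)$ be continuous and non-decreasing, and let $M>0$. Suppose that for all $s>0$
\[
\sup_{\norm{\tilde y-y}\le\sqrt s\,\varphi(s)}\ \inf_g\norm{g(T)L^*\tilde y-\udag}\le M\varphi(s),
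\]
where $g$ ranges over all bounded Borel functions on $[0,\norm T]$. Then
\[
\norm{E_\lambda\udag}\le M\varphi(M^2\lambda)\quad\text{for all}\quad\lambda>0.
\]
Indeed, take $z\ne0$, $\delta$, and $\tilde y$ as in the proof of Proposition~\ref{pr:converse}, and choose $s>0$ with $\sqrt s\,\varphi(s)=\delta$. Since $g(T)$ commutes with $E_\lambda$, the estimate \eqref{eq:lost} holds for $g(T)L^*\tilde y$ as well, so that $\norm z\le M\varphi(s)$. Now $\sqrt s\,\varphi(s)=\sqrt\lambda\norm z\le M\sqrt\lambda\,\varphi(s)$ gives $s\le M^2\lambda$, and the claim follows. As $g$ may depend on the data, this covers the Landweber iteration and conjugate gradients for the normal equation, started at zero and stopped by any rule.
\end{remark}

\section*{Conclusion}

The equivalence theorem of \cite{AEHQS}, including the converse results of Neubauer contained in it, follows from one integral estimate and one test vector. The estimate leads from the spectral tail to the rates and to the variational inequalities. The vector $E_\lambda\udag$ leads back from both, and it makes the converse for noisy data as elementary as the converse for the variational inequalities.

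\end{document}
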